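\documentclass{amsart}

\usepackage{amssymb,latexsym}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CP}{\mathbb{C}\mathbf{P}}
\newcommand{\RP}{\mathbb{R}\mathbf{P}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\OO}{\mathrm{O}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\Ch}{\mathcal{C}}
\newcommand{\Sing}{\operatorname{Sing}}
\newcommand{\rank}{\operatorname{rank}}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}

\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{definition}[lemma]{Definition}

\begin{document}
\parindent0em
\setlength\parskip{.1cm}
\title{The homeomorphism classification of linkage spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\M_d(\ell)$ be the moduli space of closed polygons in $\R^d$ with side lengths $\ell\in\R^n$. We determine when two such spaces are homeomorphic, for every $d\geq 2$, every $n$, and arbitrary length vectors.

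In particular, for $n\geq d+2$ the space determines the chamber of a generic length vector up to permutation, which removes the regularity hypothesis from a theorem of Sch\"utz. We also extend Walker's conjecture on the cohomology of planar polygon spaces to all non-generic length vectors, and we show that for $d\geq 4$ the homotopy type does not determine the chamber.
\end{abstract}
\maketitle

\section{Introduction}
This paper classifies the moduli spaces of closed linkages in Euclidean space up to homeomorphism. A \emph{length vector} is a vector $\ell\in\R^n$ with positive entries, and its moduli space in dimension $d$ is
\[
 \M_d(\ell)=\Big\{(x_1,\ldots,x_n)\in (S^{d-1})^n\,\Big|\,\sum_{i=1}^n\ell_ix_i=0\Big\}\Big/\SO(d).
\]
A subset $J\subset\{1,\ldots,n\}$ is \emph{short}, \emph{median} or \emph{long} according to whether $\sum_{j\in J}\ell_j-\sum_{j\notin J}\ell_j$ is negative, zero or positive. Length vectors with the same short subsets form a \emph{stratum}. If there are no median subsets, $\ell$ is \emph{generic} and its stratum is a \emph{chamber}. Hausmann and Rodriguez \cite{haurod} showed that the homeomorphism type of $\M_d(\ell)$ depends only on the stratum. The question is to what extent the converse holds.

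For $d=2$ and generic $\ell$, Walker \cite{walker} conjectured that the cohomology ring determines the chamber up to permutation. This was proved for most chambers by Farber, Hausmann and Sch\"utz \cite{fhs}, who also treated $d=3$, and completed by Sch\"utz \cite{schiso}. For $d\geq4$, Sch\"utz \cite{scheven,schodd} used intersection homology to recover the chamber from the homeomorphism type, provided that the length vectors are generic and \emph{$d$-regular}. The latter means that the long subsets with $d-1$ elements have a common element. Whether this condition is needed for $n\geq d+2$ is asked in \cite{schodd}. It can be very restrictive: for $d=7$ and $n=9$ there are $175428$ chambers up to permutation \cite{haurod}, and at most ten of them are $d$-regular.

We call $\ell$ \emph{proper} if all one-element subsets are short. Otherwise $\M_d(\ell)$ is empty or a point. Our main theorem assumes neither regularity nor genericity.

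\begin{theorem}\label{thm_main}
Let $d\geq2$, $n\geq d+2$, and let $\ell,\ell'\in\R^n$ be proper length vectors.
\begin{enumerate}
\item For $d=2$, the spaces $\M_d(\ell)$ and $\M_d(\ell')$ are homeomorphic if and only if, after a permutation, $\ell$ and $\ell'$ have the same short subsets.
\item For $d\geq3$, they are homeomorphic if and only if, after a permutation, $\ell$ and $\ell'$ have the same short subsets with at most $n-3$ elements.
\end{enumerate}
\end{theorem}

Thus for $d\geq3$ the moduli space forgets just one thing about the stratum, namely whether a two-element set which is not short is median or long. For generic vectors nothing is forgotten.

\begin{corollary}\label{cor_generic}
Let $d\geq 2$, $n\geq d+2$, and let $\ell,\ell'\in\R^n$ be generic. Then $\M_d(\ell)$ and $\M_d(\ell')$ are homeomorphic if and only if $\ell$ and $\ell'$ lie in the same chamber up to permutation.
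\end{corollary}

The range of $n$ is optimal. By work of Schoenberg \cite{schoen}, recalled in Remark \ref{rem_gram}, all proper length vectors give the same sphere if $n=d+1$, and the same disc if $n\leq d$. So the classification is complete.

In the plane we prove more, namely Walker's conjecture for arbitrary length vectors.

\begin{theorem}\label{thm_planar}
Let $n\geq4$ and let $\ell,\ell'\in\R^n$ be length vectors. If the graded algebras $H^\ast(\M_2(\ell);\Q)$ and $H^\ast(\M_2(\ell');\Q)$ are isomorphic, then $\ell$ and $\ell'$ lie in the same stratum up to permutation.
\end{theorem}

For non-generic vectors this was proved in \cite[Thms.~1 and 4]{fhs}, with integer coefficients, if either the isomorphism commutes with the reflection or $\ell$ is $4$-regular. For $d\geq4$ there is no such statement about cohomology, or even about the homotopy type.

\begin{theorem}\label{thm_homotopy}
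If two proper length vectors $\ell,\ell'\in\R^n$ have the same short subsets with at most $n-d$ elements, then $\M_d(\ell)$ and $\M_d(\ell')$ are homotopy equivalent. For every $d\geq4$ there are generic $\ell,\ell'\in\R^{d+2}$ whose moduli spaces are homotopy equivalent but not homeomorphic.
\end{theorem}

We do not use intersection homology. Instead we observe that for $d\geq4$, repeatedly passing to the set of non-manifold points leads from $\M_d(\ell)$ to the space of planar polygons modulo $\OO(2)$. For generic $\ell$, this space determines the chamber by \cite{fhs}. For non-generic $\ell$ it is singular in general, as is $\M_3(\ell)$. We show that the topology of either space determines an equivariant cohomology ring, and we extract the stratum from that ring. The last step follows the strategy of \cite{fhs} and \cite{schodd}, in which an Euler class is characterized by a squaring property and the quotient by it is a face ring.

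For the spaces of polygons before dividing by $\SO(d)$, the generic classification is due to Farber and Fromm \cite{farfro}. We leave open the homotopy classification of $\M_d(\ell)$ for $d\geq4$, and for non-generic $\ell$ when $d=3$.

\section{Basic properties of linkage spaces}\label{sec_basic}
Throughout, $d\geq2$ and $n\geq3$. We write $[n]=\{1,\ldots,n\}$ and $\bar J=[n]-J$, and we call $\ell$ \emph{ordered} if $\ell_1\leq\cdots\leq\ell_n$. Put $\mu(x)=\sum\ell_ix_i$ and
\[
 E_d(\ell)=\{x\in(S^{d-1})^n\mid \mu(x)=0\},\qquad \N_d(\ell)=E_d(\ell)/\OO(d).
\]
The \emph{chain space} $\Ch_d(\ell)$ consists of the $x\in E_d(\ell)$ for which $x_n$ is the first basis vector $e_1$. Its quotients by $\SO(d-1)$ and $\OO(d-1)$ are $\M_d(\ell)$ and $\N_d(\ell)$.

The \emph{rank} of $x$ is the dimension of the span of $x_1,\ldots,x_n$. For $k<d$ we identify $\N_k(\ell)$ with the set of points of rank at most $k$ in $\M_d(\ell)$ or in $\N_d(\ell)$. Points of rank one are called \emph{collinear}. There is one such point $y_J=y_{\bar J}$ for each complementary pair of median sets. A superscript $\circ$ indicates that the collinear configurations have been removed.

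We need two standard local models. The first one appears in \cite[\S3]{scheven}.

\begin{lemma}\label{lem_slice}
Let $x\in E_d(\ell)$ have rank $k\geq2$, and let $a=(k-1)n-k(k+1)/2$. Then $[x]$ has neighborhoods in $\M_d(\ell)$ and in $\N_d(\ell)$ homeomorphic to
\[
 \R^a\times(\R^{d-k})^{n-1-k}/\SO(d-k)\quad\text{and}\quad \R^a\times(\R^{d-k})^{n-1-k}/\OO(d-k),
\]
respectively. The point $(u,[w])$ has rank $k+\rank w$.
\end{lemma}

\begin{proof}
As $x$ is not collinear, it is a regular point of $\mu$. Let $P$ be the span of the $x_i$. The stabilizer of $x$ in $\OO(d)$ is $\OO(P^\perp)$. Up to trivial summands, its representation on $T_xE_d(\ell)$ is $(P^\perp)^{n-1}$, and its representation on the tangent space of the orbit is $(P^\perp)^k$. So the slice representation is $\R^a\oplus(P^\perp)^{n-1-k}$, with $a$ given by a dimension count. Now apply the slice theorem. The rank can be read off from the stabilizer.
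\end{proof}

\begin{lemma}\label{lem_cone}
Let $\ell$ be proper and let $J\ni n$ be median. Put $p=|J|-1$ and $q=|\bar J|-1$. The collinear configuration in $\Ch_d(\ell)$ given by $J$ has a neighborhood which is $\OO(d-1)$-equivariantly homeomorphic to the open cone on the product of the unit spheres of $(\R^{d-1})^p$ and $(\R^{d-1})^q$.
\end{lemma}

\begin{proof}
Let $\sigma_i=1$ for $i\in J$ and $\sigma_i=-1$ otherwise. Write $x_i=(\sigma_i\sqrt{1-|u_i|^2},u_i)$ with small $u_i\in\R^{d-1}$. Then $\Ch_d(\ell)$ is locally the zero set of the function $-\sum\sigma_i\ell_i\sqrt{1-|u_i|^2}$ on the linear space given by $u_n=0$ and $\sum\ell_iu_i=0$. The origin is a critical point with Hessian $\sum\sigma_i\ell_i|u_i|^2$.

The form $\sum\sigma_i\ell_it_i^2$ on $\R^n$ has signature $(p+1,q+1)$, and $\sigma$ is isotropic for it. The subspace given by $t_n=0$ and $\sum\ell_it_i=0$ is a complement of $\R\sigma$ in $\sigma^\perp$, so the form has signature $(p,q)$ there. By the equivariant Morse lemma \cite{wasser}, the zero set is locally $\{(v,w)\in(\R^{d-1})^p\times(\R^{d-1})^q\mid |v|=|w|\}$.
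\end{proof}

If $\ell$ is proper, then $\N_2(\ell)\neq\emptyset$ and $p,q\geq1$ in Lemma \ref{lem_cone}. The two lemmas therefore show that \emph{the points of rank $k$ are dense in $\N_k(\ell)$ for $2\leq k\leq n-1$}.

\begin{remark}\label{rem_gram}
Let $\ell$ be proper. As in \cite{schoen}, Gram matrices identify $\N_{n-1}(\ell)$ with the compact convex set of positive semidefinite matrices with unit diagonal which annihilate $\ell$. Its relative interior consists of the points of rank $n-1$, so it is a disc of dimension $n(n-3)/2$. For $n\leq d$ this disc is $\M_d(\ell)$. For $n=d+1$ the space $\M_d(\ell)$ is its double, a sphere.
\end{remark}

\begin{lemma}\label{lem_pairs}
Let $n\geq5$ and let $\ell\in\R^n$ be proper. There is a proper length vector without median pairs which has the same short subsets with at most $n-3$ elements as $\ell$.
\end{lemma}

\begin{proof}
Disjoint median sets are complementary. So any two median pairs intersect, and the median pairs form a triangle or a star. Let $\varepsilon>0$ be small.

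In the case of a triangle with vertices $a,b,c$, the only median sets are the three pairs and their complements. We add $\varepsilon$ to $\ell_a,\ell_b,\ell_c$. In the case of a star with center $c$ and set of leaves $A$, every other median set containing $c$ is disjoint from $A$. We add $\varepsilon$ to $\ell_a$ for each $a\in A$, and $|A|\varepsilon$ to $\ell_c$. In both cases the median pairs become long, their complements become short, and nothing else changes.
\end{proof}

\begin{definition}
A family $\Delta$ of subsets of $[m]$ is a \emph{shifted complex} if $S\in\Delta$ whenever there are $S'\in\Delta$ and an injection $\varphi\colon S\to S'$ with $\varphi(i)\geq i$ for all $i$. For a field $F$, the \emph{exterior face ring} $\Lambda_F[\Delta]$ is the quotient of the exterior algebra on $X_1,\ldots,X_m$ by the ideal $I_\Delta$ spanned by the monomials $X_S=\prod_{i\in S}X_i$ with $S\notin\Delta$.
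\end{definition}

An ordered length vector gives two shifted complexes on $[n-1]$,
\[
 \Delta^-(\ell)=\{S\mid S\cup\{n\}\text{ is short}\},\qquad
 \Delta^+(\ell)=\{S\mid S\cup\{n\}\text{ is not long}\}.
\]
Together they determine the stratum of $\ell$. In \cite{fhs}, such complexes are recovered from their face rings by a theorem of Gubeladze \cite{gubela} together with \cite[Lm.~3]{fhs}. We include a direct argument.

\begin{lemma}\label{lem_shifted}
Let $\Delta,\Delta'$ be shifted complexes on $[m]$. If $\Lambda_F[\Delta]\cong\Lambda_F[\Delta']$ as graded algebras, then $\Delta=\Delta'$.
\end{lemma}

\begin{proof}
The isomorphism lifts to some $g\in\mathrm{GL}_m(F)$ with $gI_\Delta=I_{\Delta'}$. Both ideals are invariant under the group of invertible triangular substitutions $X_i\mapsto\sum_{j\geq i}c_{ij}X_j$. By the Bruhat decomposition, $g=b'wb$ with $b,b'$ in this group and $w$ a permutation. Hence $w\Delta=\Delta'$.

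Let $\deg_\Delta(i)$ be the number of sets in $\Delta$ containing $i$. For $i<j$, replacing $j$ by $i$ injects the sets of $\Delta$ containing $j$ but not $i$ into those containing $i$ but not $j$. So $\deg_\Delta$ is non-increasing, and if $\deg_\Delta(i)=\deg_\Delta(j)$, then the transposition $(i\,j)$ preserves $\Delta$. Since $\deg_{\Delta'}\circ w=\deg_\Delta$ and both degree functions are non-increasing, they are equal. Thus $w$ is a product of such transpositions, and $w\Delta=\Delta$.
\end{proof}

\section{Collapsing maps between linkage spaces}\label{sec_collapse}
Let $W=(S^{d-1})^n$. For non-empty $L\subset[n]$, let $D_L\subset W$ be the submanifold on which all $x_i$ with $i\in L$ are equal. Put
\[
 W^{ss}(\ell)=W-\bigcup_{L\text{ long}}D_L,\qquad W^s(\ell)=W-\bigcup_{L\text{ not short}}D_L.
\]
Then $E_d(\ell)\subset W^{ss}(\ell)$. For median $J$, every point of $E_d(\ell)\cap D_J$ represents $y_J$. Hence $E_d(\ell)\cap W^s(\ell)=E_d^\circ(\ell)$.

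Let $G$ be the group of orientation preserving M\"obius transformations of $S^{d-1}$. For $v\in\R^d$, the vector field $\xi_v(z)=v-\langle v,z\rangle z$ generates a one-parameter subgroup $g_{tv}$ of $G$. Every element of $G$ has the form $kg_v$ with $k\in\SO(d)$.

The next lemma combines two known ideas. One is the conformal barycenter of Douady and Earle \cite{douear}, applied to polygons in \cite{kapmil,cansch}. The other is Duistermaat's retraction by a gradient flow, see \cite{lerman}.

\begin{lemma}\label{lem_flow}
There is an $\OO(d)$-equivariant deformation retraction of $W^{ss}(\ell)$ onto $E_d(\ell)$ which preserves $W^s(\ell)$ and each $D_L\cap W^{ss}(\ell)$. If $r$ is the resulting retraction and $x\in W^s(\ell)$, then $Gx\cap E_d(\ell)$ is the $\SO(d)$-orbit of $r(x)$.
\end{lemma}

\begin{proof}
The negative gradient flow of $f=\frac12|\mu|^2$ for the metric $\sum\ell_i|dx_i|^2$ is $\dot x_i=-\xi_{\mu(x)}(x_i)$. Hence $x(t)=g(t)x(0)$ with $g(t)\in G$, and coincidences among the $x_i$ are neither created nor destroyed in finite time. Moreover
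\begin{equation}\label{eq_repel}
 \frac{d}{dt}|x_i-x_j|^2=\langle\mu(x),x_i+x_j\rangle\,|x_i-x_j|^2.
\end{equation}
The critical set of $f$ outside $E_d(\ell)$ has one component for each long set $L$. On it, $x_i=\mu/|\mu|$ for $i\in L$ and $x_i=-\mu/|\mu|$ for $i\notin L$. Suppose that a trajectory approaches this component, and let $i,j\in L$. Then $|x_i-x_j|$ tends to zero, and by (\ref{eq_repel}) it is eventually non-decreasing. So the trajectory lies in $D_L$. Consequently $f\to0$ along every trajectory in $W^{ss}(\ell)$.

Since $f$ is real analytic, the \L{}ojasiewicz inequality gives $|\nabla f|\geq cf^\alpha$ near $E_d(\ell)$, with $c>0$ and $\alpha<1$. The remaining length of a trajectory is then bounded by a constant times $f^{1-\alpha}$. So the flow extends continuously to $[0,\infty]\times W^{ss}(\ell)$. This is the deformation retraction, and it preserves the closed sets $D_L$.

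Let $x\in W^s(\ell)$, and suppose that $g(t)$ is unbounded. From the form $kg_v$ we obtain a sequence $t_m\to\infty$ and points $a,b$ such that $g(t_m)z\to b$ for all $z\neq a$. Then $[n]$ is the union of the short set $\{i\mid x_i=a\}$ and the set $\{i\mid r(x)_i=b\}$, which is not long. This is impossible. Hence $r(x)\in Gx\subset W^s(\ell)$.

Finally, suppose that $y$ and $kg_vy$ both lie in $E_d^\circ(\ell)$. The function $\langle\mu(g_{tv}y),v\rangle$ vanishes at $t=0$ and $t=1$. Its derivative $\sum\ell_i|\xi_v(g_{tv}y_i)|^2$ is positive unless $v=0$. Therefore $v=0$.
\end{proof}

For $d=3$, the maps below are the familiar morphisms obtained by varying a geometric invariant theory quotient \cite{thadde}.

\begin{proposition}\label{prop_collapse}
Let $\ell,\ell'$ be proper, and assume that every $\ell$-short set is $\ell'$-short. Then there is a continuous surjection $c\colon\M_d(\ell')\to\M_d(\ell)$ with the following fibres. If $J$ is $\ell$-median and $\ell'$-long, then $c^{-1}(y_J)\cong\M_d(\ell'')$ for a proper length vector $\ell''$ with $|J|+1$ entries. All other fibres are single points.
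\end{proposition}

\begin{proof}
We have $W^s(\ell)\subset W^s(\ell')$ and $E_d(\ell')\subset W^{ss}(\ell')\subset W^{ss}(\ell)$. Let $c$ be induced by the retraction $r$ for $\ell$. By Lemma \ref{lem_flow}, the preimage under $r$ of a non-collinear $\SO(d)$-orbit is a single $G$-orbit in $W^s(\ell)$. By the same lemma for $\ell'$, this $G$-orbit meets $E_d(\ell')$ in a single $\SO(d)$-orbit.

Lemma \ref{lem_flow} also shows that $c^{-1}(y_J)$ is the quotient of $E_d(\ell')\cap(D_J\cup D_{\bar J})$. If $J$ is $\ell'$-median, this is a point. Otherwise we may assume that $J$ is $\ell'$-long. Then only $D_{\bar J}$ contributes, and we obtain $\M_d(\ell'')$, where $\ell''$ has the entries $\ell'_j$ for $j\in J$ and $\sum_{j\notin J}\ell'_j$.
\end{proof}

\begin{corollary}\label{cor_sufficient}
Let $\ell,\ell'\in\R^n$ be proper, with the same short subsets of at most $m$ elements. If $m=n-2$, or if $m=n-3$ and $d\geq3$, then $\M_d(\ell)$ and $\M_d(\ell')$ are homeomorphic. If $m=n-d$, they are homotopy equivalent.
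\end{corollary}

\begin{proof}
The vectors $\ell^t=(1-t)\ell+t\ell'$, $t\in[0,1]$, are proper and all have the same short subsets of at most $m$ elements. For $s$ close to $t$, Proposition \ref{prop_collapse} gives a map $c\colon\M_d(\ell^s)\to\M_d(\ell^t)$. If $J$ is $\ell^t$-median and $\ell^s$-long, then $|\bar J|>m$, that is, $|J|+1\leq n-m$.

For $m=n-2$ there is no such $J$, by properness. For $m=n-3$ and $d\geq3$ the fibre over $y_J$ is a space of triangles, hence a point. In these cases $c$ is a continuous bijection of compact Hausdorff spaces. For $m=n-d$ the fibre is a disc by Remark \ref{rem_gram}. Then $c$ collapses finitely many disjoint contractible semialgebraic subsets. These are subcomplexes of a triangulation, so $c$ is a homotopy equivalence. In each case the type of $\M_d(\ell^t)$ is locally constant in $t$.
\end{proof}

\section{The singular set of $\M_d(\ell)$}\label{sec_singular}
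For a space $X$, let $\Sing X$ be the closed set of points which have no neighborhood homeomorphic to a Euclidean space.

\begin{proposition}\label{prop_singular}
Let $\ell\in\R^n$ be proper. Then
\begin{align*}
 \Sing\M_d(\ell)&=\N_{d-2}(\ell)&&\text{for }4\leq d\leq n-2,\\
 \Sing\N_k(\ell)&=\N_{k-1}(\ell)&&\text{for }3\leq k\leq n-3.
\end{align*}
In particular, for $4\leq d\leq n-2$ and proper $\ell,\ell'\in\R^n$, every homeomorphism $\M_d(\ell)\to\M_d(\ell')$ maps $\N_2(\ell)$ onto $\N_2(\ell')$.
\end{proposition}

\begin{proof}
By Lemma \ref{lem_slice}, points of rank at least $d-1$ are manifold points of $\M_d(\ell)$. A point of rank $d-2$ has a neighborhood which is the product of a Euclidean space and the cone on $\CP^{n-d}$. Its local homology has total rank $n-d\geq2$, so it is singular. Such points are dense in $\N_{d-2}(\ell)$, and the first equality follows.

Likewise, points of rank $k$ are manifold points of $\N_k(\ell)$. At a point of rank $k-1$ we find the product of a Euclidean space and the cone on $\RP^{n-k-1}$. The local homology with $\Z/2$ coefficients has total dimension $n-k-1\geq2$, and we conclude by density as before. Applying $\Sing$ to $\M_d(\ell)$ a total of $d-3$ times therefore yields $\N_2(\ell)$.
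\end{proof}

\begin{remark}
For generic ordered length vectors and $n\neq4$, the ring $H^\ast(\N_2(\ell);\Z/2)$ determines the chamber \cite[Thm.~2]{fhs}. So Proposition \ref{prop_singular} already gives Corollary \ref{cor_generic} for $d\geq4$.
\end{remark}

For non-generic hexagons in $\R^4$ we will need one more piece of information.

\begin{lemma}\label{lem_monodromy}
Let $n\geq6$. The double cover $\M_2^\circ(\ell)\to\N_2^\circ(\ell)$ is determined up to isomorphism by the topological triple $(\M_4(\ell),\N_2(\ell),\N_1(\ell))$.
\end{lemma}

\begin{proof}
For $y\in\N_2^\circ(\ell)$ let $\mathcal{H}_y=\varinjlim H^2(U-\N_2(\ell);\Z)$, where $U$ runs over the neighborhoods of $y$ in $\M_4(\ell)$. By Lemma \ref{lem_slice} these groups form a local system with stalk $H^2(\CP^{n-4};\Z)\cong\Z$. The generators of the stalks form a double cover of $\N_2^\circ(\ell)$, which depends only on the triple.

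Choose an invariant tubular neighborhood of the submanifold of rank two configurations in $E_4^\circ(\ell)$. For $x\in E_2^\circ(\ell)$, the normal space is a sum of $n-3$ copies of the standard representation of the stabilizer $\{1\}\times\SO(2)\subset\SO(4)$. This circle acts freely away from the origin. The Euler class of the resulting circle bundle is a generator $\gamma(x)$ of $\mathcal{H}_{[x]}$, depending continuously on $x$.

The group $\SO(2)\times\{1\}$ commutes with the stabilizer, so $\gamma$ is defined on $\M_2^\circ(\ell)$. The matrix $\mathrm{diag}(1,-1,1,-1)\in\SO(4)$ carries $x$ to its mirror image and acts on the stabilizer by inversion. So mirror images give opposite generators, and $\gamma$ is an isomorphism of double covers.
\end{proof}

\section{The equivariant cohomology of linkage spaces}\label{sec_equivariant}
We now treat $\N_2(\ell)$ and $\M_3(\ell)$ simultaneously. Let $\delta\in\{1,2\}$ and put
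\[
 (K,T,Q(\ell))=\begin{cases}(\OO(2),\OO(1),\N_2(\ell))&\text{if }\delta=1,\\ (\SO(3),\SO(2),\M_3(\ell))&\text{if }\delta=2.\end{cases}
\]
We write $W=(S^\delta)^n$, $E=E_{\delta+1}(\ell)$ and $\Ch=\Ch_{\delta+1}(\ell)$. Then $E=K\times_T\Ch$ and $Q(\ell)=E/K$, and $K$ acts freely on $E^\circ$. In this section $\ell$ is proper and ordered, and coefficients are in $\Z/2$ unless stated otherwise.

Let $R\in H_K^\delta(\mathrm{pt})$ be the Stiefel--Whitney class $w_\delta$ of the representation $\R^{\delta+1}$. It restricts to the Euler class of the tangent bundle of $S^\delta$, and $H_K^\ast(S^\delta)=H^\ast(BT)=\Z/2[R]$. For $\delta=1$, its image in $H_K^1(E^\circ)=H^1(\N_2^\circ(\ell))$ classifies the double cover $\M_2^\circ(\ell)\to\N_2^\circ(\ell)$.

Let $[D_L]\in H_K^{\delta(|L|-1)}(W)$ be the class dual to $D_L$, and put $V_i=[D_{\{i,n\}}]$. The Leray--Hirsch theorem and the self-intersection formula give
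\[
 H_K^\ast(W)=H_T^\ast((S^\delta)^{n-1})=\Z/2[R,V_1,\ldots,V_{n-1}]/(V_i^2+RV_i).
\]
At a $T$-fixed point $(\pm e_1,\ldots,\pm e_1,e_1)$, the class $[D_{\{i,j\}}]$ restricts to $R$ if $x_i=x_j$ and to $0$ otherwise. Hence $[D_{\{i,j\}}]=V_i+V_j+R$ for $i<j<n$. By transversality, $[D_L]=\prod_{i\in L-\{j\}}[D_{\{i,j\}}]$ for any $j\in L$. With the notation $V_S=\prod_{i\in S}V_i$ we obtain
\begin{equation}\label{eq_diagonal}
 [D_L]=V_{L-\{n\}}\ \text{ if }n\in L,\qquad [D_L]\equiv\sum_{i\in L}V_{L-\{i\}}\bmod R\ \text{ if }n\notin L.
\end{equation}

\begin{definition}
Let $\mathcal{R}^+(\ell)=H_K^\ast(E)$, and let $\mathcal{R}^-(\ell)$ be the image of $\mathcal{R}^+(\ell)$ in $H_K^\ast(E^\circ)=H^\ast(Q^\circ(\ell))$.
\end{definition}

For generic $\ell$ both rings equal $H^\ast(Q(\ell))$, which was computed by Hausmann and Knutson \cite{hauknu}. In general we use Kirwan's stratification argument \cite{kirwan}. Let $\ell^+$ be the generic length vector obtained by increasing $\ell_n$ slightly. Its long sets are the $\ell$-long sets and the $\ell$-median sets containing $n$.

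\begin{lemma}\label{lem_kirwan}
The ring $\mathcal{R}^+(\ell)$ is the quotient of $H_K^\ast(W)$ by the ideal generated by the $[D_L]$ with $L$ long. The ring $\mathcal{R}^-(\ell)$ is the quotient by the ideal generated by the $[D_L]$ with $L$ not short.
\end{lemma}

\begin{proof}
By Lemma \ref{lem_flow} we may replace $E$ and $E^\circ$ by $W^{ss}(\ell)$ and $W^s(\ell)$. Let $U\subset W$ be open and invariant, and let $Z$ be an invariant submanifold, closed in $U$, such that $H_K^\ast(Z)$ is generated by $R$. By the Gysin sequence, the kernel of $H_K^\ast(U)\to H_K^\ast(U-Z)$ is then spanned by the classes $R^k[Z]$. If the normal Euler class of $Z$ is not a zero divisor, this map is also surjective.

Remove the sets $D_L$ with $L$ long from $W$ one at a time, in order of decreasing $|L|$. Write $x_L$ for the common value of the $x_i$, $i\in L$, on $D_L$. Any two long sets intersect, so the part of $D_L$ which is left when its turn comes is
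\[
 Z=\{x\in D_L\mid x_j\neq x_L\text{ for all }j\notin L\}.
\]
Stereographic projection identifies $Z$ with $K\times_T(\R^\delta)^{n-|L|}$. Thus $H_K^\ast(Z)=\Z/2[R]$, and the normal Euler class is $R^{|L|-1}$. The first claim follows by induction.

To pass from $W^{ss}(\ell^+)$ to $W^s(\ell)$, we remove $Z_L=D_L\cap W^{ss}(\ell^+)$ for each $\ell$-median set $L$ with $n\notin L$. Two different such sets $L$ intersect and have long union, so the $Z_L$ are disjoint. A point of $D_L$ lies in $Z_L$ if and only if the $x_j$, $j\notin L$, are different from $x_L$ and not all equal. So $Z_L$ is equivariantly homotopy equivalent to the product of $K$ over $T$ with the unit sphere of $(\R^\delta)^{n-|L|-1}$. Hence $H_K^\ast(Z_L)$ is the cohomology of a real or complex projective space, generated by $R$. The second claim now follows from the first claim for $\ell^+$.
\end{proof}

\begin{corollary}\label{cor_face}
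After dividing degrees by $\delta$, we have $\mathcal{R}^\pm(\ell)/(R)\cong\Lambda_{\Z/2}[\Delta^\pm(\ell)]$. If $n\geq5$ and $\ell$ has no median pair, then $R$ is the only element of degree $\delta$ in $\mathcal{R}^+(\ell)$ such that $Rv=v^2$ for all $v$ of degree $\delta$.
\end{corollary}

\begin{proof}
Let $n\notin L$ and $i\in L$. If $L$ is long, or not short, then so is $(L-\{i\})\cup\{n\}$. By (\ref{eq_diagonal}), the relations $[D_L]$ with $n\notin L$ are therefore redundant modulo $R$. This proves the first claim.

The class $R$ has the stated property, since $V_i^2=RV_i$ and squaring is additive. If $R'$ has it too, then $\rho=R-R'$ annihilates all classes of degree $\delta$. By Lemma \ref{lem_kirwan} there is a surjection $\mathcal{R}^+(\ell)\to\mathcal{R}^+(\ell^+)=H^\ast(Q(\ell^+))$. It is bijective in degree $\delta$, because median sets have at least three elements. Now $Q(\ell^+)$ is a closed connected manifold of dimension $\delta(n-3)>\delta$ whose cohomology is generated in degree $\delta$. Poincar\'e duality gives $\rho=0$.
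\end{proof}

It remains to recover these rings from the topology of $Q(\ell)$.

\begin{proposition}\label{prop_recover}
Let $n\geq5$, let $\ell,\ell'\in\R^n$ be proper, ordered and without median pairs, and let $h\colon Q(\ell)\to Q(\ell')$ be a homeomorphism. Then $h(Q^\circ(\ell))=Q^\circ(\ell')$. If $(\delta,n)=(1,6)$, assume in addition that $h^\ast R=R$ in $H^1(Q^\circ(\ell))$. Then $\ell$ and $\ell'$ lie in the same stratum.
\end{proposition}

\begin{proof}
The space $Q^\circ(\ell)$ is a manifold. By Lemma \ref{lem_cone}, a collinear point $y$ has arbitrarily small neighborhoods $U_y$ which are open cones on the closed manifold
\[
 \mathcal{L}_y=(S^{\delta p-1}\times S^{\delta q-1})/T,\qquad p,q\geq2,\quad p+q=n-2.
\]
Let $\Pi=\Z/2$ if $\delta=1$ and $\Pi=\Z$ if $\delta=2$, so that $BT$ is an Eilenberg--MacLane space of type $(\Pi,\delta)$. Let $\chi_y\in H^\delta(\mathcal{L}_y;\Pi)$ classify the $T$-bundle $S^{\delta p-1}\times S^{\delta q-1}\to\mathcal{L}_y$.

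For $\delta=2$, the Gysin sequence shows that $H^2(\mathcal{L}_y;\Z)$ is infinite cyclic with generator $\chi_y$. For $\delta=1$, we have $\chi_y\neq0$ because the double cover is connected. If moreover $n\geq7$, say $q\geq3$, then $\mathcal{L}_y$ fibres over $\RP^{p-1}$ with simply connected fibre, so $\chi_y$ is the only non-zero class in $H^1(\mathcal{L}_y)$. In all cases $\dim\mathcal{L}_y=\delta(n-3)-1>\delta$. So $\mathcal{L}_y$ is not a homology sphere, and $y$ is singular. This proves the first claim.

Choose disjoint cone neighborhoods in both spaces, with $h(U_y)\subset U'_{h(y)}$. The map
\[
 h\colon U_y-\{y\}\to U'_{h(y)}-\{h(y)\}
\]
induces an isomorphism in cohomology, since both sides compute the local cohomology at the cone point. By the previous paragraph, $h^\ast\chi_{h(y)}=\pm\chi_y$. For $(\delta,n)=(1,6)$ this follows instead from the extra assumption, because $\chi_y$ is the restriction of $R$.

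Consider the Borel construction $\Ch\times_TET$, whose cohomology is $\mathcal{R}^+(\ell)$. Its part over $Q^\circ(\ell)$ is homotopy equivalent to $Q^\circ(\ell)$, since the action is free there. Its part over $U_y$ is homotopy equivalent to $BT$, since the cone in Lemma \ref{lem_cone} contracts equivariantly. So $\Ch\times_TET$ is homotopy equivalent to the double mapping cylinder of
\[
 Q^\circ(\ell)\longleftarrow\coprod_y\,(U_y-\{y\})\xrightarrow{\ \coprod\chi_y\ }\coprod_yBT .
\]
The map $h$, together with self-equivalences of $BT$ accounting for the signs, maps this diagram to the one for $\ell'$, commutatively up to homotopy. We obtain a map of double mapping cylinders which extends $h|Q^\circ(\ell)$. By the Mayer--Vietoris sequence it induces a ring isomorphism $\mathcal{R}^+(\ell')\to\mathcal{R}^+(\ell)$. This isomorphism is compatible with restriction to $Q^\circ$, so it descends to an isomorphism $\mathcal{R}^-(\ell')\to\mathcal{R}^-(\ell)$.

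By Corollary \ref{cor_face}, both isomorphisms preserve $R$, and hence $\Lambda_{\Z/2}[\Delta^\pm(\ell)]\cong\Lambda_{\Z/2}[\Delta^\pm(\ell')]$. Lemma \ref{lem_shifted} gives $\Delta^\pm(\ell)=\Delta^\pm(\ell')$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_main}]
The conditions are sufficient by Corollary \ref{cor_sufficient}. For $d=2$, necessity follows from Theorem \ref{thm_planar}, which is proved in Section \ref{sec_planar}.

Let $d\geq3$, so that $n\geq5$, and assume that $\M_d(\ell)$ and $\M_d(\ell')$ are homeomorphic. By Lemma \ref{lem_pairs} and Corollary \ref{cor_sufficient}, we may assume that $\ell$ and $\ell'$ have no median pairs. After permuting, we may also assume that they are ordered. It suffices to show that they lie in the same stratum.

For $d=3$ this is Proposition \ref{prop_recover} with $\delta=2$. For $d\geq4$, the homeomorphism restricts to a homeomorphism $h\colon\N_2(\ell)\to\N_2(\ell')$ by Proposition \ref{prop_singular}, and we apply Proposition \ref{prop_recover} with $\delta=1$. The case $n=6$ only occurs for $d=4$. There $h$ preserves the collinear points by the first claim of Proposition \ref{prop_recover}, so $h^\ast R=R$ by Lemma \ref{lem_monodromy}.
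\end{proof}

Corollary \ref{cor_generic} follows. Indeed, for generic $\ell$ the short pairs determine the short sets with $n-2$ elements, and the generic vectors which are not proper form a single chamber up to permutation, with empty moduli space.

\begin{proof}[Proof of Theorem \ref{thm_homotopy}]
The first claim is part of Corollary \ref{cor_sufficient}. For the second, let $0<\varepsilon<1/d$ and consider the generic vectors
\[
 \ell=(\varepsilon,\ldots,\varepsilon,1,1,1,1,1,2),\qquad \ell'=(\varepsilon,\ldots,\varepsilon,1,1,1,2,2,2)
\]
in $\R^{d+2}$. For both, all sets with at most two elements are short, so the moduli spaces are homotopy equivalent. The long triples of $\ell$ have a common element, and those of $\ell'$ do not. By Corollary \ref{cor_generic} the moduli spaces are not homeomorphic.
\end{proof}

\section{Proof of Theorem \ref{thm_planar}}\label{sec_planar}
Let $\ell$ be ordered and put $A=H^\ast(\M_2(\ell);\Q)$. We have to recover $\Delta^\pm=\Delta^\pm(\ell)$ from $A$ and $n$. The two ordered strata which are not proper have $\dim A=0$ and $\dim A=1$. By (P1) below, proper vectors have $\dim A\geq2$. So we assume that $\ell$ is proper.

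The reflection of the plane induces an involution $\tau^\ast$ of $A$. Write $A=B\oplus C$, where $\tau^\ast$ acts as $(-1)^k$ on $B^k$ and as $(-1)^{k+1}$ on $C^k$. Let $f_k(\Delta)$ be the number of $k$-element sets in $\Delta$. We use the following published results, tensored with $\Q$. They hold without genericity.
\begin{enumerate}
\item[(P1)] $\dim A^k=f_k(\Delta^+)+f_{n-3-k}(\Delta^-)$ for $0\leq k\leq n-3$, see \cite[Thm.~1]{farsch}. In particular $\dim A=|\Delta^+|+|\Delta^-|$.
\item[(P2)] The subalgebra $B$ is $\Lambda_\Q[\Delta^+]$, with generators $X_i$ of degree one, see \cite[Thm.~6]{fhs}.
\item[(P3)] If $\{n-2,n-1\}$ is short, then the ideal $\mathcal{K}$ given by $\mathcal{K}^k=\{u\in A^k\mid uA^{n-3-k}=0\}$ has the basis $X_S$, $S\in\Delta^+-\Delta^-$, see \cite[Thm.~7]{fhs}.
\end{enumerate}
The difficulty is that an isomorphism of algebras need not preserve $B$.

By (P1), $\dim A^{n-3}\geq2$ if and only if $\{n-2,n-1\}$ is not short. Suppose first that this is the case. Every set or its complement contains two of $n-2,n-1,n$. So the stratum is determined by the number $\nu$ of median sets among $\{n-2,n-1\}$, $\{n-2,n\}$, $\{n-1,n\}$. By (P1), $\dim A^0=2$ if $\nu=0$, while $\dim A^0=1$ and $\dim A=2^{n-2}+\nu-2$ if $\nu\geq1$. Thus $A$ determines $\nu$.

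From now on let $\{n-2,n-1\}$ be short. For $n=4$ this forces $\Delta^\pm=\{\emptyset\}$, so let $n\geq5$. We have $B^{n-3}=0$ and $A^{n-3}=C^{n-3}\cong\Q$. As $BB\subset B$ and $CC\subset B$, it follows from (P3) that multiplication gives perfect pairings
\begin{equation}\label{eq_pairing}
 (B/\mathcal{K})^k\times C^{n-3-k}\to\Q.
\end{equation}
Define a graded ideal $Z\subset A$, depending only on the graded algebra, by
\[
 Z^k=\{u\in A^k\mid u\,v_1\cdots v_{n-3-k}=0\text{ for all }v_1,\ldots,v_{n-3-k}\in A^1\}.
\]
The dimensions of such annihilators are used in \cite[\S3]{schiso}, for generic $\ell$, to separate the cases listed below. Our additional ingredient is the structure of $Z$ as a module. Let $\Gamma\subset\Delta^-$ consist of all subsets of those $I\in\Delta^-$ which have $n-4$ elements.

\begin{lemma}\label{lem_annihilator}
The ideal $Z$ has the basis $X_S$, $S\in\Delta^+-\Gamma$, and $C^1Z=0$.
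\end{lemma}

\begin{proof}
Since $Z$ is $\tau^\ast$-invariant, it is the sum of $Z\cap B$ and $Z\cap C$. The latter is zero by (\ref{eq_pairing}) and (P2). Let the $Y_I$ be the basis of $C^1$ dual to the $X_I$ with $I\in\Delta^-$ and $|I|=n-4$.

Let $b=\sum b_SX_S\in B^k$. If $b_S\neq0$ for some $S\in\Gamma$, say $S\subset I$, then $bX_{I-S}Y_I=\pm b_S\neq0$. Hence $b\notin Z$. Conversely, let $S\in\Delta^+-\Gamma$. Then $X_SY_I\in C$ pairs trivially with all monomials of complementary degree, so it vanishes by (\ref{eq_pairing}). Thus $X_SC^1=0$. Together with $B^{n-3}=0$, this gives $X_S\in Z$.
\end{proof}

In particular $\mathcal{K}\subset Z$, the quotient $Z/\mathcal{K}$ has the basis $X_S$, $S\in\Delta^--\Gamma$, and
\begin{equation}\label{eq_count}
 2|\Gamma|=\dim A-\dim Z-\dim Z/\mathcal{K}.
\end{equation}

The maximal sets of $\Gamma$ are the complements in $[n-1]$ of the long triples contained in $[n-1]$. We list the possibilities, compare \cite[\S2]{schiso}. In each case we also specify an integer $m$ and at most three sets $N_j$, disjoint from $[m]$, such that every set in $\Delta^+-\Gamma$ has the form $N_j\cup S$ with $S\subset[m]$.

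(a) \emph{There is no long triple in $[n-1]$.} Then $|\Gamma|=0$. We take $m=n-1$ and $N_1=\emptyset$.

(b) \emph{There is such a triple, but $\{n-4,n-3,n-1\}$ is not long.} Then all long triples in $[n-1]$ contain $n-2$ and $n-1$. So they are the sets $\{j,n-2,n-1\}$ with $i\leq j\leq n-3$, for some $i\in[n-3]$. The complex $\Gamma$ consists of the subsets of $[n-3]$ which do not contain $\{i,\ldots,n-3\}$, and $|\Gamma|=2^{n-3}-2^{i-1}$. As $\{i,n-2,n\}$ is long, a set in $\Delta^+$ which contains $n-2$ or $n-1$ contains no other element $\geq i$. We take $m=i-1$ and the sets $\{i,\ldots,n-3\}$, $\{n-2\}$, $\{n-1\}$.

(c) \emph{The triple $\{n-4,n-3,n-1\}$ is long.} Then $\{n-4,n-3,n\}$ is long. So $\{j,n-2,n-1\}$ is short for $j\leq n-5$, and a set in $\Delta^+$ contains at most one of $n-4,\ldots,n-1$. The long triples in $[n-1]$ are therefore the triples in $\{n-4,\ldots,n-1\}$, with the possible exception of $\{n-4,n-3,n-2\}$. If this last triple is not long, then $|\Gamma|=2^{n-3}$, and we take $m=n-5$ and $N_1=\{n-1\}$. If it is long, then $|\Gamma|=5\cdot2^{n-5}$ and $\Delta^+=\Gamma$, so no $N_j$ is needed.

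All these values of $|\Gamma|$ are different. By (\ref{eq_count}), the algebra $A$ therefore determines $\Gamma$, $m$ and the $N_j$. It remains to recover the shifted, possibly empty, complexes
\[
 \Delta_j^\pm=\{S\subset[m]\mid N_j\cup S\in\Delta^\pm\}.
\]
Regard $Z$ and $Z/\mathcal{K}$ as graded modules over the exterior algebra $\Lambda(A^1)$. By Lemma \ref{lem_annihilator} and the list above, $C^1$ and the $X_k$ with $k>m$ act as zero, and
\[
 Z=\bigoplus_jX_{N_j}\cdot\Lambda_\Q[\Delta_j^+],\qquad Z/\mathcal{K}=\bigoplus_jX_{N_j}\cdot\Lambda_\Q[\Delta_j^-].
\]
Each non-zero summand is cyclic, and hence indecomposable. Its generator has degree $|N_j|$, and the quotient of $\Lambda(A^1)$ by its annihilator is $\Lambda_\Q[\Delta_j^\pm]$. By the Krull--Schmidt theorem for finite-dimensional graded modules and Lemma \ref{lem_shifted}, the algebra $A$ determines, for each sign, the unordered list of the pairs $(|N_j|,\Delta_j^\pm)$.

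If several $N_j$ have the same cardinality, they are singletons $\{k\}$. The corresponding complexes decrease as $k$ increases, because $\ell$ is ordered. So the unordered list determines each $\Delta_j^\pm$. We have recovered $\Delta^+$ and $\Delta^-$, and with them the stratum of $\ell$. \qed

\end{document}
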